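\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{{\rm e}}
\renewcommand{\d}{{\rm d}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}{|\!|\!|}
\newcommand{\rd}{\rho^{\scriptscriptstyle(\rm d)}}
\newcommand{\rc}{\rho^{\scriptscriptstyle(\rm c)}}

\begin{document}

\title[Exponential moments by rounding the potential]{Self-intersection local times of random walks:\\ Exponential moments by rounding the potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}{\small {\bf Abstract:} Let $\ell_t$ be the local times of a continuous-time simple random walk on $\Z^d$, and let $p>1$. Becker and K\"onig found the logarithmic asymptotics of $\E\exp\{\theta_t\|\ell_t\|_p\}$ for constant and for vanishing $\theta_t$. We give a short elementary proof of their theorem, valid in all subcritical dimensions. The potential dual to $\ell_t$ is rounded down to a grid. So few potentials remain that a union bound and the Feynman--Kac formula give the sharp constant. No large-deviation principle, periodization, density formula or isomorphism theorem is used. A separate supermartingale argument recovers the larger range of scales obtained by Laurent and by Castell, Laurent and M\'elot.}
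\end{quote}

\section{Introduction}

A random walk that is rewarded for its self-intersections contracts to a small region. Donsker--Varadhan theory predicts the resulting free energy in the form of a variational formula. The hard part in confirming the prediction is the upper bound, because the $p$-norm of the rescaled local times is only lower semicontinuous in the topology of that theory. Becker and K\"onig \cite{BK12} obtained this bound from an estimate for the joint density of the local times. The later proofs \cite{L12,CLM14} pass to a Gaussian field by Eisenbaum's isomorphism.

The purpose of this paper is to show that a counting argument is enough. It gives a two-sided estimate at each finite time, directly on $\Z^d$, which covers both regimes of the theorem of \cite{BK12}. The complete proof is Section~\ref{sec-proof}. Beyond basic analysis, it needs only the Feynman--Kac formula and the Gagliardo--Nirenberg inequality with an unspecified constant.

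\subsection{Self-intersection local time}

Consider the random walk $(S_t)_{t\ge0}$ on $\Z^d$ with $S_0=0$ and generator
$$
Au(z)=\frac12\sum_{y\sim z}\big(u(y)-u(z)\big).
$$
This is the normalization of \cite{BK12}; the total jump rate is $d$. The time spent at $z$ is $\ell_t(z)=\int_0^t\one\{S_s=z\}\,\d s$. We fix a real number $p>1$ and put $q=p/(p-1)$. The $p$-fold \emph{self-intersection local time} is $\|\ell_t\|_p^p=\sum_z\ell_t(z)^p$. Observe that $\|\ell_t\|_p\le\|\ell_t\|_1=t$.

All functions are real. We write $\|\cdot\|_r$ for the norm of $\ell^r(\Z^d)$, $\norm\cdot\norm_r$ for that of $L^r(\R^d)$, and $\langle u,v\rangle=\sum_zu(z)v(z)$. On the lattice, $\nabla_iu(z)=u(z+\e_i)-u(z)$ and $\|\nabla u\|_2^2=\sum_{i=1}^d\|\nabla_iu\|_2^2$, so that $\langle u,Au\rangle=-\frac12\|\nabla u\|_2^2$. The notation $a_t\ll b_t$ means $a_t/b_t\to0$.

\subsection{Main results}

For a probability measure $\mu\in\mathcal M_1(\Z^d)$ let $J(\mu)=\frac12\|\nabla\sqrt\mu\|_2^2$. For $\theta>0$, the discrete and the continuous variational formula are
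\begin{align*}
\rd(\theta)&=\sup\big\{\theta\|\mu\|_p-J(\mu)\colon \mu\in\mathcal M_1(\Z^d)\big\},\\
\rc(\theta)&=\sup\big\{\theta\norm g\norm_{2p}^2-\tfrac12\norm\nabla g\norm_2^2\colon g\in H^1(\R^d),\ \norm g\norm_2=1\big\}.
\end{align*}
The dimension is called \emph{subcritical} if $d(p-1)<2p$. In that case
$$
\lambda=\frac{2p+d-dp}{2p}=1-\frac d{2q}\in(0,1).
$$
The following is \cite[Theorem~1.1]{BK12}, without the extra assumption $d(p-1)<2$ made there in (ii)(b). One side assertion has been corrected, see Remark~\ref{rem-pos}.

\begin{theorem}[Exponential moments]\label{thm-main}
Let $d\in\N$ and $p>1$.
\begin{itemize}
\item[(i)] Every $\theta>0$ satisfies
\begin{equation}\label{fixed}
\lim_{t\to\infty}\frac1t\log\E\big(\e^{\theta\|\ell_t\|_p}\big)=\rd(\theta)\in[0,\theta].
\end{equation}
\item[(ii)] Let $d(p-1)<2p$. Then $\rd(\theta)$ and $\rc(\theta)$ lie in $(0,\infty)$ for all $\theta>0$, and the following holds as $t\to\infty$.
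\begin{itemize}
\item[(a)] If $0<\theta_t\ll1$, then
\begin{equation}\label{lower}
\frac1t\log\E\big(\e^{\theta_t\|\ell_t\|_p}\big)\ge\theta_t^{1/\lambda}\big(\rc(1)+o(1)\big).
\end{equation}
\item[(b)] If $\big(\frac{\log t}t\big)^{2\lambda/(d+2)}\ll\theta_t\ll1$, then
\begin{equation}\label{upper}
\frac1t\log\E\big(\e^{\theta_t\|\ell_t\|_p}\big)\le\theta_t^{1/\lambda}\big(\rc(1)+o(1)\big).
\end{equation}
\end{itemize}
\end{itemize}
\end{theorem}

It is convenient to express $\theta$ through a length $\alpha$:
\begin{equation}\label{alpha}
\alpha=\theta^{-1/(2\lambda)},\qquad\text{so that}\qquad \theta^{1/\lambda}=\alpha^{-2}\quad\text{and}\quad\alpha^2\theta=\alpha^{d/q}.
\end{equation}
With $\alpha_t=\theta_t^{-1/(2\lambda)}$, the hypothesis of (b) reads $1\ll\alpha_t^{d+2}\ll t/\log t$.

The Gaussian method reaches smaller $\theta_t$ than Theorem~\ref{thm-main} does. As a supplement, Section~\ref{sec-full} gives an elementary proof of this extension too. It plays no part in the proof of Theorem~\ref{thm-main}.

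\begin{theorem}[Smaller weights; \cite{L12,CLM14}]\label{thm-full}
Let $d(p-1)<2p$ and $0<\theta_t\ll1$. Then \eqref{upper} holds as soon as
$$
\alpha_t^2\ll t\quad\text{if }d=1,\qquad \alpha_t^2\ll t/\log t\quad\text{if }d=2,\qquad\alpha_t^d\ll t\quad\text{if }d\ge3.
$$
\end{theorem}

\subsection{Remarks}

\begin{remark}[Positivity of $\rd$]\label{rem-pos}
In \cite[Theorem~1.1(i)]{BK12} it is asserted that $\rd(\theta)>0$ for all $d$, $p$ and $\theta$. This is true in subcritical dimensions, and in any dimension if $\theta>d$ (take a point mass for $\mu$). It is false if $d(p-1)\ge2p$ and $\theta$ is small. Indeed, then $d\ge3$ and $r=d/(d-2)\le p$. Lemma~\ref{lem-int} below, with $r$ in place of $p$, and Sobolev's inequality $\norm g\norm_{2r}\le C_d\norm\nabla g\norm_2$ give $\|u\|_{2p}\le\|u\|_{2r}\le C\|\nabla u\|_2$ for $u\in\ell^2(\Z^d)$. Hence $\rd(\theta)=0$ for $\theta\le1/(2C^2)$. The limit formula in \eqref{fixed} is not affected.
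\hfill$\Diamond$
\end{remark}

\begin{remark}[The assumption $d(p-1)<2$]
In \cite{BK12} this assumption arises when an interpolation error is estimated termwise by $|\nabla_iu|^{2p}\le|\nabla_iu|^2$. The homogeneous inequality $\|\cdot\|_{2p}\le\|\cdot\|_2$, used in Lemma~\ref{lem-int}, makes it unnecessary. It was first removed in \cite{L12}.
\hfill$\Diamond$
\end{remark}

\subsection{Literature remarks}

The subject is surveyed in \cite{Ch10} and \cite{K10}. Sharp results were first obtained by smoothing, for $d=1$ by Chen and Li \cite{CL04} and, in combination with a bisection of the path, for $d=p=2$ by Bass, Chen and Rosen \cite{BCR06}; see \cite{Ch10} for $d=3$, $p=2$. Smoothing and moment estimates also underlie the recent work of Park \cite{P26} on Brownian motion.

The proofs for general $d$ and $p$ begin by folding the walk onto a torus. Becker and K\"onig then apply a bound that rests on the density formula of Brydges, van der Hofstad and K\"onig \cite{BHK07}. Laurent \cite{L12}, following Castell \cite{C10}, instead combines Eisenbaum's isomorphism with Gaussian concentration and states the result for tail probabilities. Castell, Laurent and M\'elot \cite{CLM14} treat the exponential moments of stable walks in the same way. In each case a periodic variational problem has to be transferred to $\R^d$ afterwards, and the lower bound is drawn from a large-deviation principle.

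Several ideas used below have earlier sources. Linearizing the norm by H\"older's inequality is the usual route to the lower bound \cite{BK12,Ch10}, and applying Jensen's inequality to a spectral measure is also standard there \cite{Ch10}. Reducing a norm to finitely many linear functionals goes back at least to Donsker and Varadhan \cite{DV75b}, who do it after smoothing. The general principle that a free energy exceeds its variational formula by at most the entropy of a net of gradients is due to Chatterjee and Dembo \cite{CD16}. The version closest to our Lemma~\ref{lem-main} is Augeri's \cite[Theorem~1.1]{A20}, and our count resembles the one in Maurey's empirical method. Interpolation of lattice functions is used in all of \cite{BK12,L12,CLM14}. What we add is the observation that plain rounding already yields a small enough net, without smoothing or folding.

The supermartingale in Section~\ref{sec-full} is of the type used in \cite{DV75a}, but with a test function that evolves with the local times. Such test functions are familiar from self-interacting diffusions \cite{BLR02}. The diagonal of the Green function governs the error there, as it does in \cite{L12,CLM14}.

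\subsection{Heuristic derivation of Theorem~\ref{thm-main}}

By duality, $\theta\|\ell_t\|_p$ is the maximum of $\langle V,\ell_t\rangle$ over all potentials with $\|V\|_q\le\theta$. For any one of them, $\E\,\e^{\langle V,\ell_t\rangle}$ grows at rate at most $\rd(\theta)$. For small $\theta$ the lattice should become invisible, so that $\rd(\theta)\approx\alpha^{-2}\rc(1)$. The issue is therefore the price of taking the maximum out of the expectation.

We can afford to change $V$ everywhere by a small multiple $\delta$ of $\alpha^{-2}$. After rounding down to multiples of $\delta$, the potential consists of at most $(\theta/\delta)^q\asymp\alpha^d$ units of height $\delta$. Each unit has polynomially many possible positions, since the walk does not travel further than $O(t)$. The price is thus $\exp\{O(\alpha^d\log t)\}$. This is negligible on the exponential scale $t\alpha^{-2}$ if $\alpha^{d+2}\ll t/\log t$, which is exactly the hypothesis of \cite{BK12}.

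\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

We use three standard facts. First, for nonzero $f\ge0$ in $\ell^p(\Z^d)$, the potential
\begin{equation}\label{dual}
W_f=\theta\big(f/\|f\|_p\big)^{p-1}\qquad\text{satisfies}\qquad\|W_f\|_q=\theta,\quad\langle W_f,f\rangle=\theta\|f\|_p.
\end{equation}
Second, if $\|V\|_q\le\theta$, then $A+V$ is a bounded self-adjoint operator on $\ell^2(\Z^d)$, and
\begin{equation}\label{form}
\langle u,(A+V)u\rangle\le\theta\|u\|_{2p}^2-\tfrac12\|\nabla u\|_2^2\le\rd(\theta)\|u\|_2^2 .
\end{equation}
The first step is H\"older's inequality. For the second, take $\mu=u^2/\|u\|_2^2$ and use $\|\nabla|u|\|_2\le\|\nabla u\|_2$. In particular, $\e^{t(A+V)}$ has norm at most $\e^{t\rd(\theta)}$. Third, the Feynman--Kac formula states that, for bounded $V$ and $u\in\ell^2(\Z^d)$,
\begin{equation}\label{FK}
\big(\e^{t(A+V)}u\big)(z)=\E\big(\e^{\langle V(z+\cdot),\ell_t\rangle}u(z+S_t)\big).
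\end{equation}

\subsection{Proof of (\ref{fixed})}

We have $\rd(\theta)\le\theta$ because $\|\mu\|_p\le1$. Also $\rd(\theta)\ge0$, because $J$ tends to zero along the uniform distributions on growing boxes. The limit in \eqref{fixed} follows from the next lemma on dividing by $t$ and letting first $t\to\infty$, then $\delta\downarrow0$.

\begin{lemma}\label{lem-main}
Let $\theta,\delta,t>0$ and $R=(\theta+2d)t$. Then
\begin{equation}\label{twosided}
0\le\log\E\big(\e^{\theta\|\ell_t\|_p}\big)-t\rd(\theta)\le\delta t+d\big((\theta/\delta)^q+1\big)\log(2R+2).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Lower bound.} Given $\mu\in\mathcal M_1(\Z^d)$, put $u=\sqrt\mu$ and $V=W_\mu$. Then $\langle u,(A+V)u\rangle=\theta\|\mu\|_p-J(\mu)$, and
$$
\e^{t\langle u,(A+V)u\rangle}\le\big\langle u,\e^{t(A+V)}u\big\rangle\le\E\Big(\e^{\theta\|\ell_t\|_p}\sum_zu(z)u(z+S_t)\Big)\le\E\big(\e^{\theta\|\ell_t\|_p}\big).
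$$
The three steps are Jensen's inequality for the spectral measure of $u$, then \eqref{FK} with H\"older's inequality, and then the Cauchy--Schwarz inequality. Take the supremum over $\mu$.

\emph{Upper bound.} Put $Q=[-R,R]^d\cap\Z^d$ and $m=\lfloor(\theta/\delta)^q\rfloor$. Let $\mathcal V$ be the set of all $V\colon\Z^d\to\{0,\delta,2\delta,\dots\}$ that vanish outside $Q$ and satisfy $\|V\|_q\le\theta$. For $V\in\mathcal V$ the function $V/\delta$ is integer-valued, so
$$
\sum_zV(z)/\delta\le\sum_z\big(V(z)/\delta\big)^q\le(\theta/\delta)^q.
$$
Thus $V/\delta$ is a sum of $m$ terms, each of which is zero or the indicator of a point of $Q$. Consequently $|\mathcal V|\le(|Q|+1)^m$.

Let $D$ be the event that the walk jumps at most $R$ times in $[0,t]$. On $D$ it stays in $Q$, so the rounded potential $V=\delta\lfloor W_{\ell_t}/\delta\rfloor$ belongs to $\mathcal V$. By \eqref{dual},
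$$
\theta\|\ell_t\|_p=\langle W_{\ell_t},\ell_t\rangle\le\langle V,\ell_t\rangle+\delta t.
$$
Summing over all elements of $\mathcal V$ and using \eqref{FK} and \eqref{form}, we obtain
\begin{align*}
\E\big(\e^{\theta\|\ell_t\|_p}\one_D\big)&\le\e^{\delta t}\sum_{V\in\mathcal V}\E\big(\e^{\langle V,\ell_t\rangle}\one_Q(S_t)\big)\\
&=\e^{\delta t}\sum_{V\in\mathcal V}\big\langle\one_{\{0\}},\e^{t(A+V)}\one_Q\big\rangle\le(|Q|+1)^m|Q|^{1/2}\,\e^{t(\rd(\theta)+\delta)}.
\end{align*}
The number of jumps is Poisson with mean $dt$. By the exponential Chebyshev inequality, $\P(D^{\rm c})\le\e^{(\e-1)dt-R}\le\e^{-\theta t}$, so $D^{\rm c}$ contributes at most $1$ to the expectation. As $\rd(\theta)\ge0$, the total is at most $(|Q|+1)^{m+1}\e^{t(\rd(\theta)+\delta)}$. Finally, $|Q|+1\le(2R+2)^d$.
\end{proof}

\subsection{Proof of the lower bound (\ref{lower})}

From now on the dimension is subcritical. The Gagliardo--Nirenberg inequality \cite{N59} then provides a finite $K$ such that
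\begin{equation}\label{GN}
\norm g\norm_{2p}\le K\norm\nabla g\norm_2^{1-\lambda}\norm g\norm_2^{\lambda},\qquad g\in H^1(\R^d).
\end{equation}
Hence $\rc(\theta)\le\sup_{x\ge0}(\theta K^2x^{1-\lambda}-x/2)<\infty$. The substitution $g\mapsto\beta^{d/2}g(\beta\,\cdot)$ preserves $\norm g\norm_2$, multiplies $\norm g\norm_{2p}^2$ by $\beta^{2-2\lambda}$, and multiplies $\norm\nabla g\norm_2^2$ by $\beta^2$. Taking $\beta$ small shows that $\rc(\theta)>0$. Taking $\beta=\theta^{1/(2\lambda)}$ shows that
\begin{equation}\label{scaling}
\rc(\theta)=\theta^{1/\lambda}\rc(1).
\end{equation}

Let $g\in C_{\rm c}^\infty(\R^d)$ with $\norm g\norm_2=1$, and put $u(z)=\alpha^{-d/2}g(z/\alpha)$ with $\alpha$ from \eqref{alpha}. As $\theta\downarrow0$, convergence of Riemann sums gives
$$
\|u\|_2^2\to1,\qquad\alpha^2\theta\|u\|_{2p}^2=\alpha^{d/q}\|u\|_{2p}^2\to\norm g\norm_{2p}^2,\qquad\alpha^2\|\nabla u\|_2^2\to\norm\nabla g\norm_2^2.
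$$
Multiply the second inequality in \eqref{form} by $\alpha^2$, pass to the limit, and take the supremum over $g$. Since $C_{\rm c}^\infty(\R^d)$ is dense in $H^1(\R^d)$, on which $\norm\cdot\norm_{2p}$ is continuous by \eqref{GN}, the result is
\begin{equation}\label{liminf}
\liminf_{\theta\downarrow0}\theta^{-1/\lambda}\rd(\theta)\ge\rc(1).
\end{equation}
Together with the first inequality in \eqref{twosided}, this proves \eqref{lower}. It also shows that the nondecreasing function $\rd$ is positive on $(0,\infty)$.

\subsection{Proof of the upper bound (\ref{upper})}

To reverse \eqref{liminf}, we extend lattice functions to $\R^d$.

\begin{lemma}\label{lem-int}
Let $d\in\N$ and $p>1$ be arbitrary. For every $u\in\ell^2(\Z^d)$ there is $g\in H^1(\R^d)$ with
$$
\norm g\norm_2\le\|u\|_2,\qquad\norm\nabla g\norm_2\le\|\nabla u\|_2,\qquad\|u\|_{2p}\le\norm g\norm_{2p}+\sqrt d\,\|\nabla u\|_2.
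$$
\end{lemma}

\begin{proof}
Take the multilinear interpolation $g(x)=\sum_zu(z)\prod_{i=1}^d(1-|x_i-z_i|)_+$, which is locally Lipschitz. Fix $\xi\in(0,1)^d$. As a function on $\Z^d$, $g(\cdot+\xi)$ is a convex combination of the translates $u(\cdot+\sigma)$ with $\sigma\in\{0,1\}^d$. Likewise, $\partial_ig(\cdot+\xi)$ is a convex combination of the translates $\nabla_iu(\cdot+\sigma)$ with $\sigma_i=0$. Therefore
$$
\|g(\cdot+\xi)\|_2\le\|u\|_2\qquad\text{and}\qquad\|\partial_ig(\cdot+\xi)\|_2\le\|\nabla_iu\|_2.
$$
Squaring and integrating over $\xi$ gives the first two claims. Moreover, each translate satisfies $\|u(\cdot+\sigma)-u\|_2\le\sum_i\|\nabla_iu\|_2\le\sqrt d\,\|\nabla u\|_2$. Since $\|\cdot\|_{2p}\le\|\cdot\|_2$, it follows that
$$
\|u\|_{2p}\le\|g(\cdot+\xi)\|_{2p}+\sqrt d\,\|\nabla u\|_2.
$$
Taking the $L^{2p}$-norm in $\xi\in(0,1)^d$ gives the third claim.
\end{proof}

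Let $\theta$ be so small that $\eps=\sqrt{2d\theta}<1$. For $\|u\|_2=1$, take $g$ from Lemma~\ref{lem-int}. Using $(x+y)^2\le x^2/(1-\eps)+y^2/\eps$ and $d\theta/\eps=\eps/2$, we get
\begin{align*}
\theta\|u\|_{2p}^2-\tfrac12\|\nabla u\|_2^2&\le\frac\theta{1-\eps}\norm g\norm_{2p}^2-\frac{1-\eps}2\|\nabla u\|_2^2\\
&\le(1-\eps)\Big(\frac\theta{(1-\eps)^2}\norm g\norm_{2p}^2-\frac12\norm\nabla g\norm_2^2\Big)\le(1-\eps)\,\norm g\norm_2^2\;\rc\Big(\frac\theta{(1-\eps)^2}\Big).
\end{align*}
Since $\norm g\norm_2\le1$ and $\rc>0$, this and \eqref{scaling} yield
\begin{equation}\label{limsup}
\rd(\theta)\le\big(1-\sqrt{2d\theta}\big)^{-2/\lambda}\,\theta^{1/\lambda}\rc(1).
\end{equation}

Now fix $\eta>0$ and apply Lemma~\ref{lem-main} with $\theta=\theta_t$ and $\delta=\eta\alpha_t^{-2}$. By \eqref{alpha}, $(\theta/\delta)^q=\eta^{-q}\alpha_t^d$, and so
$$
\frac{\theta_t^{-1/\lambda}}t\log\E\big(\e^{\theta_t\|\ell_t\|_p}\big)\le\theta_t^{-1/\lambda}\rd(\theta_t)+\eta+O\Big(\frac{\alpha_t^{d+2}\log t}t\Big).
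$$
The last term tends to zero by hypothesis, and the first is at most $\rc(1)+o(1)$ by \eqref{limsup}. Letting $\eta\downarrow0$ gives \eqref{upper}. Theorem~\ref{thm-main} is proved. \qed

\section{Proof of Theorem~\ref{thm-full}}\label{sec-full}

For smaller weights the union bound is too expensive, so we let the potential follow the local times as they grow. For $\kappa>0$, the diagonal entries of $(\kappa-A)^{-1}$ all equal
$$
G(\kappa)=\int_0^\infty\e^{-\kappa s}\,\P(S_s=0)\,\d s.
$$

\begin{lemma}\label{lem-mart}
Let $\theta,t,\kappa>0$ and $\eps\in(0,1)$ with $\kappa\ge\rd(\theta/(1-\eps))$. Put $b=(p-1)G(\kappa)/\eps^2$ and $a=t^{1/p}b^{1/q}$. Then
$$
\log\E\big(\e^{(1-\eps)\theta\|\ell_t\|_p}\big)\le\kappa t+2\theta a.
$$
\end{lemma}

\begin{proof}
\emph{The potential.} We regularize $\|\ell_s\|_p$ and $W_{\ell_s}$ as follows:
$$
F_s=\Big(a^p+\sum_z\big[(\ell_s(z)+b)^p-b^p\big]\Big)^{1/p},\qquad V_s(z)=\theta\,\frac{(\ell_s(z)+b)^{p-1}-b^{p-1}}{F_s^{p-1}}.
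$$
The inequality $(x-y)^r\le x^r-y^r$ for $x\ge y\ge0$, used with $r=p$ and $r=q$, gives $F_s\ge\|\ell_s\|_p$ and $\|V_s\|_q\le\theta$. The potential $V_s$ is nonnegative and vanishes off the finite set of visited sites. Both $F_s$ and $V_s$ are continuous in $s$ and smooth between jump times, where a dot denotes the derivative in $s$. We have $\dot F_s=((\ell_s(S_s)+b)/F_s)^{p-1}\ge0$ and $(b/F_s)^{p-1}\le(b/a)^{p-1}=a/t$. Hence
\begin{equation}\label{Vbounds}
V_s(S_s)\ge\theta\dot F_s-\frac{\theta a}t\qquad\text{and}\qquad\dot V_s(z)\le\frac{p-1}b\,\theta\dot F_s\,\one\{z=S_s\}.
\end{equation}
For the second bound we dropped the nonpositive term that comes from differentiating the denominator of $V_s$.

\emph{The test function.} By \eqref{form}, $A+V_s/(1-\eps)\le\kappa$ as quadratic forms, and therefore $\kappa-A-V_s\ge\eps(\kappa-A)\ge\eps\kappa$. Thus
$$
\Gamma_s=(\kappa-A-V_s)^{-1}=\int_0^\infty\e^{-\kappa r}\e^{r(A+V_s)}\,\d r
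$$
is a bounded operator on $\ell^2(\Z^d)$. Its entries are nonnegative by \eqref{FK}. Since inversion reverses the order of positive operators, $\Gamma_s(z,z)\le G(\kappa)/\eps$. The bounded function $h_s=1+\Gamma_sV_s$ satisfies
$$
h_s\ge1,\qquad h_0=1,\qquad(A+V_s-\kappa)h_s=-\kappa.
$$
From $\dot\Gamma_s=\Gamma_s\dot V_s\Gamma_s$ we get $\dot h_s=\Gamma_s(\dot V_sh_s)$. By \eqref{Vbounds} and the choice of $b$,
\begin{equation}\label{hdot}
\dot h_s(S_s)\le\frac{G(\kappa)}\eps\,\frac{p-1}b\,\theta\dot F_s\,h_s(S_s)=\eps\theta\dot F_s\,h_s(S_s).
\end{equation}

\emph{The supermartingale.} Put $B_s=(1-\eps)\theta(F_s-a)-(\kappa+\theta a/t)s$ and $M_s=\e^{B_s}h_s(S_s)$. As $B$ and $h$ are continuous and adapted, compensating the jumps of the walk shows that
$$
M_s-\int_0^s\e^{B_r}\big(Ah_r+\dot h_r+\dot B_rh_r\big)(S_r)\,\d r
$$
is a local martingale, localized by the jump times. By \eqref{hdot} and \eqref{Vbounds}, at the site $S_r$,
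$$
Ah_r+\dot h_r+\dot B_rh_r\le Ah_r+\Big(\theta\dot F_r-\frac{\theta a}t-\kappa\Big)h_r\le(A+V_r-\kappa)h_r<0.
$$
So $M$ is a positive local supermartingale, and Fatou's lemma gives $\E M_t\le M_0=1$. The claim follows because $\log M_t\ge B_t\ge(1-\eps)\theta\|\ell_t\|_p-\kappa t-2\theta a$.
\end{proof}

To deduce Theorem~\ref{thm-full}, fix $\eps\in(0,1)$ and use Lemma~\ref{lem-mart} with $\theta=\theta_t/(1-\eps)$ and $\kappa=\kappa_t=(1-\eps)^{-3/\lambda}\rc(1)\alpha_t^{-2}$. By \eqref{limsup}, this choice is admissible for large $t$. With \eqref{alpha} we obtain
$$
\frac{\theta_t^{-1/\lambda}}t\log\E\big(\e^{\theta_t\|\ell_t\|_p}\big)\le(1-\eps)^{-3/\lambda}\rc(1)+O\Big(\big(\alpha_t^d\,G(\kappa_t)/t\big)^{1/q}\Big).
$$
Fourier inversion gives
$$
\P(S_s=0)=\Big(\frac1{2\pi}\int_{-\pi}^\pi\e^{-s(1-\cos k)}\,\d k\Big)^d\le C(1+s)^{-d/2}.
$$
Hence $G(\kappa_t)$ is $O(\alpha_t)$ for $d=1$, $O(\log\alpha_t)$ for $d=2$, and $O(1)$ for $d\ge3$. In each case the hypothesis implies $\alpha_t^dG(\kappa_t)\ll t$. Letting $t\to\infty$ and then $\eps\downarrow0$ gives \eqref{upper}. \qed

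\end{document}
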